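\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\Rpi}{\mathrm{R}\pi_\star}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
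\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Lfrak}{\mathfrak{L}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Nfrak}{\mathfrak{N}}
\newcommand{\Vfrak}{\mathfrak{V}}
\newcommand{\Kup}{\mathsf{K}}
\newcommand{\Fup}{\mathsf{F}}
\newcommand{\Wup}{\mathsf{W}}

\title{The local-orbifold correspondence in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a simple normal crossings pair $(X,D_1+\ldots+D_n)$, we show that the local Gromov--Witten cycles of $\oplus_i\OO_X(-D_i)$ are preserved, up to explicit factors, by taking roots along the $D_i$. This holds in every genus, for all root orders and twisted sectors, for orbifold $X$, and with no nefness hypothesis. For nef divisors and maximal contact it extends the local-orbifold correspondence of Battistella, Nabijou, Tseng and You to all genera, without correction terms. The proof uses torus localisation on an expanded degeneration.
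\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Consider a simple normal crossings pair $(X,D=D_1+\ldots+D_n)$, with $X$ smooth and projective and each $D_i$ nef. Let $\Xcal=X_{D,\vec r}$ be the multi-root stack, with gerby divisors $\Dcal_i=D_i/r_i$. Battistella, Nabijou, Tseng and You \cite[Theorem~A]{BNTY} identified the genus zero maximal contact theory of $\Xcal$, for large and pairwise coprime $r_i$, with the genus zero local theory of $\oplus_i\OO_X(-D_i)$.

We extend this identity to every genus. On the space of maximal contact maps to $\Xcal$, with universal curve $\pi$ and universal map $f$, there are vector bundles of rank $g$:
\[ \EE_i=\pi_\star\big(\omega_\pi\otimes f^\star\OO_\Xcal(\Dcal_i)\big). \]

\begin{introthm}[Corollary~\ref{cor: maximal}]\label{thm: A}
Suppose that $d_i:=D_i\cdot\beta>0$ for all $i$. For every $g\geq 0$ and all $r_i>d_i$ we have, on $\Kup_{g,m}(X,\beta)$,
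\begin{multline*}
\rho_\star\Big(\prod_{i=1}^n\e(\EE_i^\vee)\cap[\Kup^{\max}_{g,(I_1,\ldots,I_m)}(\Xcal,\beta)]^{\virt}\Big)\\
=\prod_{i=1}^n(-1)^{d_i-1}\prod_{j=1}^m\prod_{i\in I_j}\ev_j^\star D_i\cap[\Kup_{g,m}(\oplus_{i=1}^n\OO_X(-D_i),\beta)]^{\virt}.
\end{multline*}
Here $I_1,\ldots,I_m$ partition $\{1,\ldots,n\}$, the marking $x_j$ has contact order $d_i$ with $D_i$ for $i\in I_j$, and $\rho$ is induced by $\Xcal\to X$.
\end{introthm}

\noindent For $g=0$ the bundles $\EE_i$ vanish and this is the theorem of \cite{BNTY}.

The class on the left is itself a local class: it is the virtual class of maps to the total space of $\oplus_i\OO_\Xcal(-\Dcal_i)$. Read in this way, the correspondence holds without maximal contact, large roots or nefness.

\begin{introthm}[Theorem~\ref{thm: main}]\label{thm: B}
Let $(X,D)$ be any simple normal crossings orbifold pair, and suppose that $D_i\cdot\beta\neq0$ for all $i$. For every genus, all $r_i\geq1$ and all twisted sectors,
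\[ \rho_\star[\Kup(\oplus_i\OO_\Xcal(-\Dcal_i))]^{\virt}=\prod_{i=1}^n(-1)^{\epsilon_i}r_i^{1-k_i}\cdot\iota^![\Kup(\oplus_i\OO_X(-D_i))]^{\virt}. \]
Here $k_i$ is the number of markings at which $\OO_\Xcal(\Dcal_i)$ has nonzero age, $\epsilon_i$ is an explicit integer, and the Gysin map $\iota^!$ constrains these markings to lie on $D_i$ (see \S\ref{sec: setup}).
\end{introthm}

\noindent The identity holds on the locus where those markings lie on the divisors, so it allows insertions which are not restricted from $X$. The divisors may have generic stabiliser, which settles the question raised in \cite[Remark~1.3]{BNTY}. Without nefness the moduli stacks need not be proper, and Theorem~\ref{thm: B} is an identity of cycles rather than of numbers. Theorem~\ref{thm: A} itself can then fail, already in genus zero (Remark~\ref{rem: nef}). We do not treat classes with $D_i\cdot\beta=0$.

\subsection*{Relative Gromov--Witten theory} For a smooth nef divisor, Bousseau, Fan, Guo and Wu \cite[Theorem~1.1]{BFGW} compare the higher genus local class with the relative class capped with $\lambda_g$. The two differ by a sum over graphs involving the Gromov--Witten theory of $D$. No such sum appears in Theorem~\ref{thm: A}. The bundle $\EE_i$ agrees with the Hodge bundle on the locus of smooth curves not contained in $D_i$, but its top Chern class cannot be replaced by $\lambda_g$ (Remark~\ref{rem: hodge}).

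\subsection*{Relation to previous work} The genus zero correspondence for a smooth nef divisor is due to van Garrel, Graber and Ruddat \cite{vGGR}. Its orbifold form was conjectured by Tseng and You \cite{TY} and proved in \cite{BNTY}, whose induction on $n$ we follow. Wang and You go beyond maximal contact \cite{WY24} and, for smooth $D$, beyond nef divisors \cite{WY26}. Their results are in genus zero, and replace the local geometry by a projective bundle with boundary. All-genus computations for local orbifold curves appear in \cite{JPT,Zong}.

Several ingredients of the proof come from elsewhere. We use the expanded degenerations of Li \cite{Li}, the twisted degenerations of Abramovich and Fantechi \cite{AF}, and the uniformly twisted curves of Chiodo \cite{ChiA}. Localisation on the total space of a degeneration was used by Fan and Lee \cite{FL}. Lemma~\ref{lem: RR} is a variant of the orbifold Mumford relation \cite{BGP}, closely related to Chiodo's formula \cite{ChiB}. Lemma~\ref{lem: toric} is a version for twisted curves of the toric charts familiar from logarithmic geometry \cite{GS,AW,Holmes}.

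\subsection*{User's guide} In \S\ref{sec: reduction} we reduce both theorems to a statement about the total space of an arbitrary double point degeneration (Theorem~\ref{thm: degeneration}). In \S\ref{sec: curves} we collect three facts about twisted curves. In \S\ref{sec: localisation} we prove Theorem~\ref{thm: degeneration} by matching two localisation formulas term by term.

\section{Rank reduction}\label{sec: reduction}

\subsection{Geometric setup}\label{sec: setup}
We work over $\CC$, with rational Chow groups. An \textbf{orbifold} is a smooth separated Deligne--Mumford stack of finite type with quasiprojective coarse space. We write $\Kup$ for stacks of twisted stable maps \cite{AV,AOV}; the marking gerbes $x_1,\ldots,x_m$ are not trivialised. Ages are normalised so that a line bundle on a twisted curve of genus $g$ has
\[ \chi(L)=1-g+\deg L-\textstyle\sum_j\operatorname{age}_{x_j}L. \]
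We write $\langle a\rangle$ for the fractional part of $a$.

Let $X$ be an orbifold and $D_1,\ldots,D_n$ smooth divisors meeting transversely. Choose any positive integers $r_1,\ldots,r_n$, put $\Xcal=X_{D,\vec r}$, and set
\[ Y=\Tot\big(\oplus_i\OO_X(-D_i)\big),\qquad \Ycal=\Tot\big(\oplus_i\OO_\Xcal(-\Dcal_i)\big). \]
Raising the $i$th fibre coordinate to the power $r_i$ defines a proper quasifinite morphism $\Ycal\to Y$.

Fix $g$, $m$ and a curve class $\beta$ with $d_i=D_i\cdot\beta\neq0$ for all $i$. Fix rational numbers $a_{ij}\in[0,1)$ with $\sum_ja_{ij}\equiv d_i/r_i$ modulo $\ZZ$, as Riemann--Roch requires. Let $\Kup(\Ycal)$ be the stack of maps with these data for which $\OO(\Dcal_i)$ has age $a_{ij}$ at $x_j$. Let $\Kup(Y)$ be the stack of maps for which $\OO(D_i)$ has age $\langle r_ia_{ij}\rangle$ at $x_j$. Define $\Kup(\Xcal)$ and $\Kup(X)$ in the same way, and put
\begin{equation}\label{eqn: data}
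\begin{gathered}
k_i=\#\{j: a_{ij}\neq0\},\qquad J_i=\{j: a_{ij}\neq0,\ r_ia_{ij}\in\ZZ\},\\
\epsilon_i=\chi(f^\star\OO(-\Dcal_i))-\chi(f^\star\OO(-D_i))=d_i-d_i/r_i+\textstyle\sum_j\big(\langle-r_ia_{ij}\rangle-\langle-a_{ij}\rangle\big).
\end{gathered}
\end{equation}
When $X$ is a variety, $r_ia_{ij}$ is the contact order of $x_j$ with $D_i$, and $|J_i|=k_i$.

For $j\in J_i$ the restriction of $\OO(D_i)$ to $x_j$ descends to a line bundle on $\Kup(Y)$, with a section given by the equation of $D_i$. Let $\iota\colon\Kup(Y)_J\hookrightarrow\Kup(Y)$ be the common zero locus of these sections, and $\iota^!$ the refined Gysin map. A section of a line bundle vanishes on any gerbe where the age is nonzero, so $\Ycal\to Y$ induces a proper morphism
\[ \rho\colon\Kup(\Ycal)\to\Kup(Y)_J. \]

\subsection{Local-orbifold correspondence}

\begin{theorem}\label{thm: main}
In $A_\star(\Kup(Y)_J)$ we have:
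\[ \rho_\star[\Kup(\Ycal)]^{\virt}=\prod_{i=1}^n(-1)^{\epsilon_i}r_i^{1-k_i}\cdot\iota^![\Kup(Y)]^{\virt}. \]
\end{theorem}

\begin{proof}
Let $\Bcal=[\Aaff^2/\Gm]$, with weights $(1,-1)$. This stack classifies triples $(L,s,p)$, consisting of a line bundle and sections $s$ of $L$ and $p$ of $L^{-1}$. Let $[r]\colon\Bcal\to\Bcal$ be the $r$th power map. The equations of the $D_i$ and the fibre coordinates define a smooth morphism $Y\to\Bcal^n$, and $\Ycal$ is its base change along $([r_1],\ldots,[r_n])$.

Performing the base changes one at a time gives a tower $\Ycal=Y^{(n)}\to\cdots\to Y^{(0)}=Y$ of orbifolds smooth over $\Bcal^n$. Theorem~\ref{thm: degeneration} below applies to each step. The Gysin map arising at the $i$th step is defined by line bundles and sections pulled back from $\Kup(Y)$. It therefore commutes with the remaining pushforwards and Gysin maps, and the result follows by induction on $n$.
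\end{proof}

Suppose now that $X$ is proper, the $D_i$ are nef and $d_i>0$. Then $\OO(-D_i)$ and $\OO(-\Dcal_i)$ have no sections on our curves. Hence $\Kup(Y)=\Kup(X)$ and $\Kup(\Ycal)=\Kup(\Xcal)$. By Serre duality $\EE_i$ is the vector bundle dual to $\mathrm{R}^1\pi_\star f^\star\OO(-\Dcal_i)$, so that
\begin{equation}\label{eqn: nef}
[\Kup(\Ycal)]^{\virt}=\prod_i\e(\EE_i^\vee)\cap[\Kup(\Xcal)]^{\virt},\qquad \rk\EE_i=g-1+d_i/r_i+\sum_j\langle-a_{ij}\rangle.
\end{equation}

\begin{corollary}\label{cor: maximal}
Let $X$ be a proper orbifold, with $D_i$ nef and $r_i>d_i>0$. Let $I_1,\ldots,I_m$ partition $\{1,\ldots,n\}$, with empty parts allowed. Take $a_{ij}=d_i/r_i$ for $i\in I_j$ and $a_{ij}=0$ otherwise. Then each $\EE_i$ has rank $g$, and on $\Kup(X)$ we have:
\[ \rho_\star\Big(\prod_i\e(\EE_i^\vee)\cap[\Kup(\Xcal)]^{\virt}\Big)=\prod_i(-1)^{\lceil d_i\rceil-1}\prod_j\prod_{\substack{i\in I_j\\ d_i\in\ZZ}}\ev_j^\star D_i\cap[\Kup(Y)]^{\virt}. \]
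\end{corollary}

\begin{proof}
Here $k_i=1$ and $\epsilon_i=\lceil d_i\rceil-1$, and $J_i$ is empty unless $d_i\in\ZZ$. Apply $\iota_\star$ to Theorem~\ref{thm: main} and use \eqref{eqn: nef}.
\end{proof}

When $X$ is a variety every $d_i$ is an integer, and we obtain Theorem~\ref{thm: A}.

\begin{remark}\label{rem: hodge}
Take $(X,D)=(\PP^1,0+\infty)$ with two markings, in degree one and genus one. The right-hand side of Theorem~\ref{thm: A} has degree $1/12$ \cite{FP}. If the $\EE_i$ were replaced by the Hodge bundle, the left-hand side would vanish, since $\lambda_1^2=0$.
\end{remark}

\begin{remark}\label{rem: nef}
Let $X=\mathbb{F}_2$, with negative section $D$ and fibre $F$. Take $g=0$ and $\beta=2D+5F$, so that $d=1$, and insert nine point classes. The complex $\Rpi f^\star\OO(-D)$ has rank zero. Whether we use its top Chern class or its equivariant Euler class, the local invariant is therefore the absolute invariant of $\mathbb{F}_2$, which is $96$. For large $r$ the orbifold invariant is the relative one \cite{ACW}, and the Abramovich--Bertram--Vakil formula \cite{AB,Vakil} gives $96-3\cdot1=93$. So without nefness one cannot pass from $\Ycal$ to $\Xcal$.
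\end{remark}

\subsection{Local-orbifold correspondence for double point degenerations}\label{sec: degenerations}
From now on $Y$ is any orbifold with a smooth morphism $(L,s,p)\colon Y\to\Bcal$. Thus the function $sp$ exhibits $Y$ as the total space of a double point degeneration. Let $Y_r$ be the base change of $Y$ along $[r]$. It carries the universal root $(M,\sigma,\tau)$, with $M^r=L$, $\sigma^r=s$ and $\tau^r=p$.

Fix $g$, $m$, a class $\beta$ on $Y$ with $d=\deg_\beta L\neq0$, and ages $a_j$ for $M$ with $\sum_ja_j\equiv d/r$ modulo $\ZZ$. Define $\Kup(Y_r)$, $\Kup(Y)$, $k$, $J$, $\iota$ and $\rho$ as in \S\ref{sec: setup}, using $(M,L,s)$ in place of $\OO(\Dcal_i)$, $\OO(D_i)$ and the equation of $D_i$. Put $\epsilon=\chi(M^{-1})-\chi(L^{-1})$. We omit $f^\star$ from the notation.

\begin{theorem}\label{thm: degeneration}
In $A_\star(\Kup(Y)_J)$ we have:
\[ \rho_\star[\Kup(Y_r)]^{\virt}=(-1)^\epsilon r^{1-k}\,\iota^![\Kup(Y)]^{\virt}. \]
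\end{theorem}

The proof occupies the rest of the paper.

\section{Twisted curves}\label{sec: curves}

\subsection{Uniform twisting}\label{sec: uniform}
Fix a multiple $N$ of $r$ such that all $Na_j$ are integers and $N/r$ is divisible by the order of every stabiliser of $Y$. Let $\Mfrak$ be the smooth stack of prestable twisted curves of genus $g$ with $m$ markings, in which every node and marking has index exactly $N$.

Let $S$ be an orbifold whose stabilisers have order dividing $N$. Write $\Kup^N(S)$ for the stack of morphisms from curves in $\Mfrak$ to $S$, not necessarily representable, whose coarse map is stable. Taking relative coarse spaces \cite[Theorem~3.1]{AOV} gives a morphism $\Kup^N(S)\to\Kup(S)$. By the description of twisted curves in \cite{Olsson}, it is pulled back from a morphism to the stack of twisted curves which is locally a root construction along the branches of the boundary. It is therefore proper and flat of degree one. Pushforward along a coarsening is exact and preserves the structure sheaf, so the relative obstruction theories agree. Hence $[\Kup^N(S)]^{\virt}$ pushes forward to $[\Kup(S)]^{\virt}$.

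The advantage is that $\Kup^N(Y_r)\to\Kup^N(Y)$ does not change the source curve.

\subsection{Riemann--Roch}
Let $\pi\colon\Ccal\to S$ be a family of twisted curves, with dualising sheaf $\omega$. Fix a set $I$ of markings. For a line bundle $M$ on $\Ccal$ with age zero at the markings outside $I$, define
\[ \Theta(M)=\Rpi\big(M\otimes\omega(\textstyle\sum_{j\in I}x_j)\big)-\Rpi M. \]
This class has rank $2g-2+|I|$.

\begin{lemma}\label{lem: RR}
Suppose that $S$ is a smooth quasiprojective variety, over which the coarse curve is projective. Then $\ch_l\Theta(M^r)=r^l\ch_l\Theta(M)$ for all $l$.
\end{lemma}

\begin{proof}
Adding a marking $x_j$ to $I$ adds the line bundle $M|_{x_j}$ to $\Theta(M)$, and its $r$th power to $\Theta(M^r)$. So we may assume that $I$ contains every marking. Let $c\colon\Ccal\to C$ be the coarse curve. Then $\omega(\sum x_j)$ is the pullback of the logarithmic dualising sheaf of $C/S$, whose first Chern class we call $K$.

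Let $\mathrm{Td}$ be the Riemann--Roch transformation of \cite[Theorem~18.3]{Fulton}. Away from the nodes and markings $c$ is an isomorphism and $C$ is smooth over $S$. On this open set we have
\[ \mathrm{Td}(c_\star M)=e^{c_1(M)}\frac{K}{e^K-1}\td(S)\cap[C]. \]
Both sides are defined on all of $C$, because a power of $M$ descends. Their difference is supported on the nodes and markings, where $K$ vanishes rationally. Multiplying by $e^K-1$ and pushing forward, we obtain $\ch\Theta(M)=\pi_\star(Ke^{c_1(M)}\cap[C])$. The term of degree $l$ is homogeneous of degree $l$ in $c_1(M)$.
\end{proof}

\begin{corollary}\label{cor: euler}
Let $S$ be a separated Deligne--Mumford stack of finite type. Suppose that $\Gm$ acts on $(\Ccal,M)$ over $S$, and that the coarse curve has an equivariant relatively ample line bundle. Then the Euler classes of the moving parts satisfy
\[ \e(\Theta(M^r)^{\mov})=r^{\rk\Theta(M)^{\mov}}\,\e(\Theta(M)^{\mov}) \]
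as operators on $A_\star(S)[t,t^{-1}]$.
\end{corollary}

\begin{proof}
The group $A_\star(S)$ is spanned by proper pushforwards of fundamental classes of smooth quasiprojective varieties, so we may assume that $S$ is one. Applying Lemma~\ref{lem: RR} to the approximations $S\times\PP^a$ of the Borel construction gives the same identity for equivariant Chern characters. Exponentials of distinct weights are linearly independent. So the weight $ru$ part of $\Theta(M^r)$ has $\ch_l$ equal to $r^l$ times that of the weight $u$ part of $\Theta(M)$. Finally, a class $G$ of weight $u\neq0$ has Euler class
\[ u^{\rk G}\exp\Big(\sum_{l\geq1}(-1)^{l-1}(l-1)!\,u^{-l}\ch_lG\Big).\qedhere \]
\end{proof}

\subsection{The main component}\label{sec: main component}
In positive genus, the virtual class of maps to the total space of a family restricts on a general fibre to $\pm\lambda_g$ times the class of that fibre. The following construction lets us avoid this factor.

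Let $\Vfrak$ be the stack of tuples $(\Ccal,L,s,p)$, where $\Ccal\in\Mfrak$ and $(L,s,p)\colon\Ccal\to\Bcal$ is a morphism with $s$ and $p$ not both identically zero. It is representable over $\Mfrak$, and $\Gm$ acts on it by scaling $p$. The function $w=sp$ defines a morphism $\Vfrak\to\Mfrak\times\Aaff^1$ which is an isomorphism over $w\neq0$. Let $\Lfrak'$ be the normalisation of the closure of $\{w\neq0\}$. Let $\Lfrak\to\Lfrak'$ be its resolution by an algorithm which commutes with smooth morphisms \cite[Theorem~3.36]{Kollar}. Then $\Lfrak$ is smooth, and $\Lfrak\to\Vfrak$ is proper, representable, equivariant, and an isomorphism over $w\neq0$.

Around any $\Ccal\in\Mfrak$ we choose a smooth affine chart $U\to\Mfrak$, with $0\in U$ mapping to $\Ccal$, over which each node $e$ has the form $[\{xy=q_e\}/\mu_N]$. We take $U$ small enough that the $q_e$ define a smooth map to affine space, and that the dual graph of each fibre is obtained from that of $\Ccal$ by contracting the edges with $q_e\neq0$.

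\begin{lemma}\label{lem: toric}
Let $\eta\in\Lfrak$ lie over $(\Ccal,L,s,p)$. There is a set $E$ of nodes of $\Ccal$, at each of which $s=p=0$, with the following properties.
\begin{enumerate}
\item \'Etale locally at $\eta$, the space $\Lfrak\times_\Mfrak U$ is isomorphic over $U\times\Aaff^1$ to $U\times_{\Aaff^E}P$, where $P$ is a smooth toric variety and $P\to\Aaff^E\times\Aaff^1$ is toric and birational.
\item Let a torus map to the stabiliser of $\eta$ in $[\Lfrak/\Gm]$. Its weights on the cohomology of $\Tan_{\Lfrak/\Mfrak}|_\eta$ are rational combinations of the weights of $w$ and of the $q_e$ with $e\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry we may assume that $s$ is nonzero on some component $v_0$ of $\Ccal$. Let $\eta'$ be the image of $\eta$ in $\Lfrak'_U=\Lfrak'\times_\Mfrak U$. Choose an arc in $\Lfrak'_U$ centred at $\eta'$, along which $w\prod_eq_e$ is generically nonzero. On the curve over this arc the divisor of $s$ is vertical. Its multiplicities satisfy $0\leq\alpha_v\leq\operatorname{ord}w$ and $\alpha_{v_0}=0$. Since the divisor is Cartier, for each node $e$ oriented from $v$ to $v'$ there is an integer $\mu_e$ with
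\[ \alpha_{v'}-\alpha_v=\mu_e\operatorname{ord}q_e. \]
Let $E$ be the set of nodes with $\mu_e\neq0$. At such a node $s$ vanishes on one branch and $p$ on the other.

For a path $\gamma$ in the dual graph starting at $v_0$, put $q^\gamma=\prod_{e\in\gamma}q_e^{\mu_e}$. Let $P'$ be the normalisation of
\[ \Spec\CC[\,q_e,\ q^\gamma,\ w/q^\gamma : e\in E,\ \gamma\text{ a path from }v_0\,]. \]
Closed paths give a finitely generated group of units, so $P'$ is a toric variety, birational to $\Aaff^E\times\Aaff^1$. All the generators are regular along the arc, so its image in $U\times\Aaff^1$ lifts to the normal scheme $U'=U\times_{\Aaff^E}P'$.

The curve over $U'$ carries an effective Cartier divisor with the following local equations. Along the component at the end of $\gamma$ the equation is $q^\gamma$. At a node leaving this component with $\mu_e\geq0$ it is $q^\gamma x^{\mu_e}$, where $x$ is the coordinate along the component. These equations divide $w$, so the divisor determines a triple $(L,s,p)$ with $sp=w$. By normality we obtain a morphism $\phi\colon U'\to\Lfrak'_U$, which is an isomorphism over the dense open set $w\prod_eq_e\neq0$. It sends the lifted arc to the original one, since both define the same divisor. So $\eta'$ lies in its image.

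Over $0\in U$ the isomorphism class of the triple determines the values of all the generators. Indeed, up to fixed nonzero constants, the $q^\gamma$ for closed $\gamma$ are the gluing parameters of $L$. The remaining $q^\gamma$ and $w/q^\gamma$ are the coefficients of $s$ and $p$ on the components, once $s$ is normalised on $v_0$. Thus $\phi^{-1}(\eta')$ is finite. By Zariski's main theorem $\phi$ is \'etale along this fibre. Finally $U'\to P'$ is smooth, so the resolution of $U'$ is pulled back from the resolution $P$ of $P'$. The latter is equivariant, hence toric.

(2) Equip $\Mfrak\times\Aaff^1$ with the divisor $\{w\prod_eq_e=0\}$ and $\Lfrak$ with its preimage. By (1) both divisors have normal crossings, and $\Lfrak\to\Mfrak\times\Aaff^1$ identifies the logarithmic tangent complexes. Its relative tangent complex is therefore computed by the map between the quotients $\Tan/\Tan^{\log}$. Each quotient is the sum of the normal bundles of the branches. The weights of its derived fibre are zero and the weights of the branches.

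The branches $\{q_e=0\}$ with $e\notin E$ occur on both sides and cancel. Let $y_1,\ldots,y_l$ define the other branches through $\eta$. By (1), $w$ and the $q_e$ with $e\in E$ are monomials in the $y_i$ up to units, and the matrix of exponents has rank $l$. So the weights of the $y_i$ are rational combinations of theirs.
\end{proof}

\section{Localisation}\label{sec: localisation}

\subsection{Setting up the localisation formula}
Write $(L_i,s_i,p_i)$ for the three universal triples on $\Bcal^3$, and put $w_i=s_ip_i$. Tensor product defines a morphism $\Bcal^3\to\Bcal$. Let $Z\subseteq Y\times_\Bcal\Bcal^3$ be the union of the open substacks
\[ U_1=\{p_2p_3\neq0\},\qquad U_2=\{s_1p_3\neq0\},\qquad U_3=\{s_1s_2\neq0\}. \]
This is Li's expanded degeneration $Y[2]$. It is smooth over $\Bcal^3$. Over the atlas $\Aaff^2\to\Bcal$ the construction is the GIT quotient of $\Aaff^6$ by $\Gm^2$, a small resolution of $\{sp=w_1w_2w_3\}$. So $Z\to Y\times\Aaff^3$ is representable and projective, with $L_1\otimes L_3^{-1}$ relatively ample. The loci $\Sigma_i=\{s_i=p_i=0\}$ are pairwise disjoint, since $\Sigma_i$ meets only the chart $U_i$.

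The fibre of $Z$ over $w_1=w_3=1$ is $Y$, and there $(L_2,s_2,p_2)$ is the given triple. \emph{From now on $(L,s,p)$ denotes $(L_2,s_2,p_2)$.} Let $Z_r$ be the base change of $Z$ along $[r]$ in the second factor, with universal root $(M,\sigma,\tau)$. Its fibre over $w_1=w_3=1$ is $Y_r$.

The torus $T=\{z_1z_2z_3=1\}\subseteq\Gm^3$ acts on $Z$ over $Y$, by $p_i\mapsto z_ip_i$. Let $t_i$ be the weight of the $w_i$-axis, so that $t_1+t_2+t_3=0$. We replace $T$ by a sufficiently large finite cover, which then acts on $Z_r$, and allow rational weights. Let $T_0\subseteq T$ be the one-dimensional subtorus on which $t_2=0$. Linearise $L$ and $L'=L^{-1}$ so that $s$ and $p$ are invariant, and likewise $M$ and $M'=M^{-1}$. Then $L\otimes L'$ is trivial of weight $t_2$, and $M\otimes M'$ is trivial of weight $t_2/r$.

Let $\Kup^N(Z)$ parametrise maps whose projection to $Y$ has class $\beta$, such that $L$ has ages $\langle ra_j\rangle$ at the markings, and such that $L_1$ and $L_3$ have degree zero and age zero at the markings. Then $\deg L=d\neq0$. So every such curve has $w_2=0$ and meets $\Sigma_2$. In particular it is contained in neither $\Sigma_1$ nor $\Sigma_3$, and the first and third triples define a morphism $\Kup^N(Z)\to\Vfrak\times_\Mfrak\Vfrak$. Define $\Kup^N(Z_r)$ likewise, requiring $M$ to have ages $a_j$.

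Let $\Nfrak\subseteq\Lfrak\times_\Mfrak\Lfrak$ be the open substack on which the two loci $\{s_i=p_i=0\}$ in the curve are disjoint. It is smooth by Lemma~\ref{lem: toric}(1), because the two sets of nodes are disjoint. Put
\[ \Wup=\Kup^N(Z)\times_{\Vfrak\times_\Mfrak\Vfrak}\Nfrak,\qquad \Wup_r=\Kup^N(Z_r)\times_{\Vfrak\times_\Mfrak\Vfrak}\Nfrak. \]
As $\Sigma_1\cap\Sigma_3=\emptyset$, these are proper and representable over $\Kup^N(Z)$ and $\Kup^N(Z_r)$. They parametrise lifts of a given map $\Ccal\to\Bcal^2$ along the smooth morphisms $Z\to\Bcal^2$ and $Z_r\to\Bcal^2$. So they carry equivariant perfect obstruction theories relative to $\Nfrak$. These come from derived mapping stacks and are functorial for $Z_r\to Z$. The tangent complex of the second factor $\Bcal$ is $[\OO\to L\oplus L']$. The virtual tangent classes are therefore
\begin{equation}\label{eqn: tangent}
\Tan^{\virt}_\Wup=Q+\Rpi(L\oplus L'),\qquad \Tan^{\virt}_{\Wup_r}=Q+\Rpi(M\oplus M'),
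\end{equation}
with the common summand $Q=\Tan_\Nfrak+\Rpi\Tan_{Y/\Bcal}-\Rpi\OO$.

Let $\iota\colon\Wup_J\hookrightarrow\Wup$ be the locus where $s(x_j)=0$ for all $j\in J$, and let $\rho\colon\Wup_r\to\Wup_J$ be the natural morphism. Projecting to $Y$, stabilising \cite[\S9]{AV} and recording $(w_1,w_3)$ gives
\[ \Phi\colon\Wup_J\to\Kup(Y)_J\times\Aaff^2. \]
This is proper, since $Z\to Y\times\Aaff^3$ is projective and $w_2$ vanishes at every point of $\Wup$. It is equivariant for the trivial action on $\Kup(Y)_J$. Consider the class
\[ \Delta=\Phi_\star\big(\rho_\star[\Wup_r]^{\virt}-(-1)^\epsilon r^{1-k}\iota^![\Wup]^{\virt}\big)\in A^T_\star(\Kup(Y)_J\times\Aaff^2)=A_\star(\Kup(Y)_J)[t_1,t_3]. \]
Over $w_1=w_3=1$ the stacks $\Nfrak$, $\Wup$ and $\Wup_r$ become $\Mfrak$, $\Kup^N(Y)$ and $\Kup^N(Y_r)$, with their usual obstruction theories. Gysin restriction to this point commutes with proper pushforward and virtual pullback \cite{Manolache}. By \S\ref{sec: uniform}, the constant term of $\Delta$ is thus the difference of the two sides of Theorem~\ref{thm: degeneration}. \emph{It suffices to prove that $t_2$ divides $\Delta$.}

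We use virtual localisation \cite{GP}, in the form proved for quasi-smooth derived Deligne--Mumford stacks of finite type in \cite{AKLPR}. After inverting the nonzero weights, it expresses the virtual class as the sum of the classes $[\Fup]^{\virt}/\e((\Tan^{\virt})^{\mov})$ over the components $\Fup$ of the fixed locus. Call a class \textbf{regular} if its coefficients lie in the local ring $\QQ[t_1,t_3]_{(t_2)}$. We will show that the contribution to $\Delta$ of each component is regular and vanishes at $t_2=0$.

\subsection{Fixed loci}
A fixed curve lies over $w_1=w_2=w_3=0$. The fixed locus of $Z$ has three parts:
\[
\begin{array}{l|cc}
 & \text{weight of }L & \text{weight of }L'\\ \hline
Z_p=\{s_1=w_2=w_3=0\}\subseteq U_1 & t_2 & 0\\
\Sigma=\{s_2=p_2=w_1=w_3=0\}\subseteq U_2 & -t_3 & -t_1\\
Z_s=\{p_3=w_1=w_2=0\}\subseteq U_3 & 0 & t_2
\end{array}
\]
Note that $p$ is invertible on $Z_p$ and $s$ is invertible on $Z_s$. The rest of the central fibre consists of two $\PP^1$-bundles over $\Sigma$. One joins $\Sigma$ to $Z_p$; it has $s=0$, fibre coordinate $p$ and tangent weights $\pm t_1$. The other joins $\Sigma$ to $Z_s$; it has $p=0$, fibre coordinate $s$ and tangent weights $\pm t_3$.

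Let $\Fup$ be a connected component of the fixed locus of $\Wup$. It determines a graph $\Gamma$. The vertices are the connected components $\Ccal_v$ of the fixed locus of the source curve, which may be points. They form sets $V_p$, $V_\Sigma$ and $V_s$ according to their image, and we put $V_Y=V_p\cup V_s$. Let $g_v$ be the arithmetic genus of $\Ccal_v$ (zero for a point), $\HH_v$ its Hodge bundle and $n_v$ its valency.

The edges are the remaining components $\Ccal_e$. Each covers a fibre of one of the two bundles, totally ramified over both ends, and we call it a $p$-edge or an $s$-edge accordingly. The graph is bipartite, with parts $V_Y$ and $V_\Sigma$. Let $y_e\in\Ccal_e$ be the point over $\Sigma$ and put $\delta_e=\deg L|_{\Ccal_e}$. Every node on an edge has nonzero smoothing weight, so $\Gamma$ is constant along $\Fup$. When computing Chern classes we pass to a finite \'etale cover on which $\Gamma$ is labelled.

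Call $v\in V_\Sigma$ \textbf{balanced} if $\Ccal_v$ is a node joining an $s$-edge $e$ to a $p$-edge $e'$ with $\delta_e+\delta_{e'}=0$. Let $b$ be the number of balanced vertices. For $v\in V_\Sigma$ put
\[ d_v=\deg L|_{\Ccal_v}+\textstyle\sum_{e\ni v}\delta_e. \]
Then $\sum_{v\in V_\Sigma}d_v=d\neq0$, while $d_v=0$ if $v$ is balanced. Hence $b<|V_\Sigma|$.

Let $\Fup_r$ be the part of the fixed locus of $\Wup_r$ lying over $\Fup$. Since $\rho$ is quasifinite, $\Fup_r$ contains every point over $\Fup$. For an equivariant complex $G$ on a fixed locus, let $G^0$ and $G^{\neq0}$ be the parts fixed and moved by the subtorus $T_0$.

\begin{lemma}\label{lem: fixed}
The morphism $\Fup_r\to\Fup$ is proper and \'etale, and $[\Fup_r]^{\virt}$ is the pullback of $[\Fup]^{\virt}$. Moreover
\begin{equation}\label{eqn: fixed part}
(\Rpi L)^0=\sum_{v\in V_s}(1-\HH_v^\vee)+\sum_{v\in V_p}(1-n_v-\HH_v^\vee)\otimes\CC_{t_2}.
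\end{equation}
The same holds for $L'$ with $V_s$ and $V_p$ exchanged, and for $M$ and $M'$ with $t_2/r$ in place of $t_2$.
\end{lemma}

\begin{proof}
We use the exact sequence
\[ 0\to L\to\bigoplus_vL|_{\Ccal_v}\oplus\bigoplus_eL|_{\Ccal_e}\to\bigoplus_{e\ni v}L|_{\Ccal_e\cap\Ccal_v}\to0. \]
The terms supported over $\Sigma$ are moved by $T_0$. Over $Z_s$ and $Z_p$ the bundle $L$ is trivial, of weight $0$ and $t_2$ respectively.

On an $s$-edge we have $L=\OO(\mu y_e)$ with $\mu>0$. The weights of $L/\OO$ are nonzero multiples of $t_3$. So the $T_0$-fixed cohomology is spanned by $s$, and it cancels the term at the $Z_s$-end of the edge. On a $p$-edge we have $L=\OO(-\mu y_e)\otimes\CC_{t_2}$ with $\mu>0$. Here $\OO(-y_e)$ has no cohomology, and the weights of $\OO(-y_e)/\OO(-\mu y_e)$ are nonzero multiples of $t_1$. So there is no $T_0$-fixed cohomology. This proves \eqref{eqn: fixed part}, and the other three cases are identical.

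The same term-by-term description shows that $r\sigma^{r-1}\colon\Rpi M\to\Rpi L$ is an isomorphism on $T$-fixed parts, and so is $r\tau^{r-1}\colon\Rpi M'\to\Rpi L'$. These two maps compute the relative tangent complex of $\Wup_r\to\Wup$. Hence the morphism of derived fixed loci is \'etale. It is proper because $\rho$ is.
\end{proof}

\begin{lemma}\label{lem: poles}
The operator $A=t_2^b/\e(Q^{\mov})$ is regular.
\end{lemma}

\begin{proof}
We must find the weights of $Q$ which are nonzero multiples of $t_2$. The bundles $\OO$ and $\Tan_{Y/\Bcal}$ have weight zero at every vertex. So each weight of their cohomology is a multiple of $t_1$ or of $t_3$.

The same holds for $\Tan_{\Nfrak/\Mfrak}$ by Lemma~\ref{lem: toric}(2). Indeed a node over $\Sigma_1$ lies over $Z_p$, so its smoothing weight is a multiple of $t_1$. Similarly, the smoothing weight of a node over $\Sigma_3$ is a multiple of $t_3$.

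The moving part of $\Tan_\Mfrak$ comes from vector fields on edges and from smoothings of nodes. Each of its weights is again a multiple of $t_1$ or of $t_3$, except at a node joining an $s$-edge to a $p$-edge. Let $s$ and $p$ vanish to orders $\mu$ and $\mu'$ on the two branches of such a node. The tangent lines of the branches are then a $\mu$th root of $L$ and a $\mu'$th root of $L'$. The smoothing weight is $-t_3/\mu-t_1/\mu'$. It is a multiple of $t_2$ exactly when $\mu=\mu'$, that is, when the node is balanced. In that case the smoothing line is a $\mu$th root of $L\otimes L'$, so its equivariant first Chern class is exactly $t_2/\mu$.
\end{proof}

\subsection{Vanishing}
Put $\nu=\sum_{v\in V_Y}(n_v-1)$, and let $\Lambda(u)=\prod_{v\in V_Y}\e(\HH_v^\vee\otimes\CC_u)$, a polynomial in $u$. If a marking in $J$ lies on a vertex of $V_s$, then $\Fup$ misses $\Wup_J$ and $\Fup_r$ is empty, so there is no contribution. Otherwise $\Fup$ lies in $\Wup_J$ set-theoretically. By \eqref{eqn: tangent} and Lemma~\ref{lem: fixed}, the contributions to $\iota^![\Wup]^{\virt}$ and $[\Wup_r]^{\virt}$ are
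\begin{align}
\operatorname{Cont}(\Fup)&=t_2^{\nu-b}\,A\,\Lambda(t_2)\,\frac{\prod_{j\in J}c_1(L|_{x_j})}{\e\big(\Rpi(L\oplus L')^{\neq0}\big)}\cap[\Fup]^{\virt},\label{eqn: cont}\\
\operatorname{Cont}(\Fup_r)&=t_2^{\nu-b}\,A\,\Lambda(t_2/r)\,\frac{r^{-\nu}}{\e\big(\Rpi(M\oplus M')^{\neq0}\big)}\cap[\Fup_r]^{\virt}.\label{eqn: cont r}
\end{align}
Every edge has exactly one end in $V_Y$, so
\[ \nu-b=|E(\Gamma)|-|V_Y|-b=h^1(\Gamma)+(|V_\Sigma|-b-1)\geq0. \]
By Lemma~\ref{lem: poles} both contributions are regular. They vanish at $t_2=0$ unless $\Gamma$ is a tree with exactly one unbalanced vertex $v_0\in V_\Sigma$.

Suppose next that a marking with $a_j\neq0$ lies on a vertex of $V_Y$. Away from $\Sigma_2$ the bundles $L$ and $M$ have age zero. So $\Fup_r$ is empty and $j\in J$. The marking then lies over $Z_p$, and \eqref{eqn: cont} has the factor $c_1(L|_{x_j})=t_2$. Again there is no contribution at $t_2=0$.

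\subsection{Contribution of the special graphs}
We are left with the trees having a single unbalanced vertex $v_0\in V_\Sigma$, which carries all $k$ markings with $a_j\neq0$. We compare first the degrees and then the Euler classes.

\begin{lemma}\label{lem: degree}
For such a graph, $\Fup_r\to\Fup$ has degree $\prod_{v\in V_\Sigma}r^{2g_v-1+n_v}$.
\end{lemma}

\begin{proof}
Since the morphism is \'etale, its degree is the number of roots $(M,\sigma,\tau)$ of $(L,s,p)$ with ages $a_j$ on a fixed curve $\Ccal$, weighted by automorphisms. Away from $\Sigma$ exactly one of $s$ and $p$ is invertible and the other is zero. There the root is unique up to unique isomorphism. The count is therefore a product over $v\in V_\Sigma$.

For each such $v$ we have
\begin{equation}\label{eqn: congruence}
d_v/r\equiv\textstyle\sum_{x_j\in\Ccal_v}a_j\pmod\ZZ.
\end{equation}
For balanced $v$ both sides vanish, and for $v_0$ this is our assumption on the $a_j$. By the choice of $N$, the age of $L$ at any node or marking lies in $(r/N)\ZZ$. So if $y_e$ is a node or marking, the root extends uniquely over $\Ccal_e$, with age $\langle\delta_e/r\rangle$ at $y_e$.

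If $\Ccal_v$ is a smooth point, \eqref{eqn: congruence} says that the root extends over it with the required age, and the count is $1$. If $\Ccal_v$ is a node, \eqref{eqn: congruence} says that the ages on the two branches are opposite, and there are $r$ gluings. Both numbers equal $r^{2g_v-1+n_v}$.

If $\Ccal_v$ is a curve, then $\sigma=\tau=0$ on it. We must choose a root of $L|_{\Ccal_v}$ with prescribed ages at the markings and at the points $y_e$. At each node of $\Ccal_v$ there are $r$ possible ages. These are subject to one congruence for each irreducible component, and the sum of the congruences is \eqref{eqn: congruence}. So there are $r^{h}$ solutions, where $h$ is the first Betti number of the dual graph of $\Ccal_v$. For each solution, a normalised component of genus $g'$ has $r^{2g'}$ roots, each with $r$ automorphisms, and each node has $r$ gluings. The product of these numbers is $r^{2g_v-1}$. Finally there are $r$ gluings at each of the $n_v$ points $y_e$.
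\end{proof}

Now set $t_2=0$, that is, restrict to $T_0$. Then $L'=L^{-1}$ and $M'=M^{-1}$ equivariantly. Form $\Theta$ using the set $I=\{j:a_j\neq0\}$. Serre duality gives $\Rpi L^{-1}=-\Rpi(L\otimes\omega)^\vee$, and likewise for $M$. Twisting $L\otimes\omega$ by a marking $x_j$ adds $L|_{x_j}$ to the pushforward if the age is zero, and adds nothing otherwise. The markings in $I$ at which $L$ has age zero are those in $J$, while $M$ has nonzero age at all of them. Therefore
\begin{align*}
\frac{\prod_{j\in J}c_1(L|_{x_j})}{\e\big(\Rpi(L\oplus L^{-1})^{\neq0}\big)}&=(-1)^{\rk(\Rpi L^{-1})^{\neq0}}\,\e\big(\Theta(L)^{\neq0}\big),\\
\frac{1}{\e\big(\Rpi(M\oplus M^{-1})^{\neq0}\big)}&=(-1)^{\rk(\Rpi M^{-1})^{\neq0}}\,\e\big(\Theta(M)^{\neq0}\big).
\end{align*}
By Lemma~\ref{lem: fixed}, $(\Rpi L^{-1})^0$ and $(\Rpi M^{-1})^0$ have the same rank. So the two signs differ by $(-1)^\epsilon$. The same lemma gives
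\[ \theta:=\rk\Theta(M)^{\neq0}=2g-2+k-\sum_{v\in V_Y}(2g_v-2+n_v). \]
By Corollary~\ref{cor: euler} we have $\e(\Theta(M)^{\neq0})=r^{-\theta}\e(\Theta(L)^{\neq0})$ on $\Fup_r$.

Substitute these identities into \eqref{eqn: cont} and \eqref{eqn: cont r}. The projection formula and Lemma~\ref{lem: degree} give, at $t_2=0$,
\[ \rho_\star\operatorname{Cont}(\Fup_r)=(-1)^\epsilon r^{\kappa}\operatorname{Cont}(\Fup),\qquad \kappa=\sum_{v\in V_\Sigma}(2g_v-1+n_v)-\nu-\theta. \]
Since $\Gamma$ is a tree, $\sum_vg_v=g$ and $|V(\Gamma)|=|E(\Gamma)|+1$. Hence
\[ \kappa=\sum_{v\in V(\Gamma)}(2g_v-1)+|E(\Gamma)|-(2g-2+k)=1-k. \]
So the special graphs also contribute zero to $\Delta$ at $t_2=0$. Thus $t_2$ divides $\Delta$, which completes the proof of Theorem~\ref{thm: degeneration}.\qed

\footnotesize
\begin{thebibliography}{AKLPR22}

\bibitem[AB01]{AB} D.~Abramovich and A.~Bertram. The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf{F}_2$. \emph{Contemp. Math.}, 276, 2001.

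\bibitem[ACW17]{ACW} D.~Abramovich, C.~Cadman, and J.~Wise. Relative and orbifold Gromov--Witten invariants. \emph{Algebr. Geom.}, 4, 2017.

\bibitem[AF16]{AF} D.~Abramovich and B.~Fantechi. Orbifold techniques in degeneration formulas. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 16, 2016.

\bibitem[AKLPR22]{AKLPR} D.~Aranha, A.~A. Khan, A.~Latyntsev, H.~Park, and C.~Ravi. Virtual localization revisited. arXiv:2207.01652.

\bibitem[AOV11]{AOV} D.~Abramovich, M.~Olsson, and A.~Vistoli. Twisted stable maps to tame Artin stacks. \emph{J. Algebraic Geom.}, 20, 2011.

\bibitem[AV02]{AV} D.~Abramovich and A.~Vistoli. Compactifying the space of stable maps. \emph{J. Amer. Math. Soc.}, 15, 2002.

\bibitem[AW18]{AW} D.~Abramovich and J.~Wise. Birational invariance in logarithmic Gromov--Witten theory. \emph{Compos. Math.}, 154, 2018.

\bibitem[BFGW21]{BFGW} P.~Bousseau, H.~Fan, S.~Guo, and L.~Wu. Holomorphic anomaly equation for $(\mathbb{P}^2,E)$ and the Nekrasov--Shatashvili limit of local $\mathbb{P}^2$. \emph{Forum Math. Pi}, 9, 2021.

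\bibitem[BGP08]{BGP} J.~Bryan, T.~Graber, and R.~Pandharipande. The orbifold quantum cohomology of $\mathbb{C}^2/\mathbb{Z}_3$ and Hurwitz--Hodge integrals. \emph{J. Algebraic Geom.}, 17, 2008.

\bibitem[BNTY21]{BNTY} L.~Battistella, N.~Nabijou, H.-H. Tseng, and F.~You. The local-orbifold correspondence for simple normal crossings pairs. arXiv:2103.09299.

\bibitem[Chi08a]{ChiA} A.~Chiodo. Stable twisted curves and their $r$-spin structures. \emph{Ann. Inst. Fourier}, 58, 2008.

\bibitem[Chi08b]{ChiB} A.~Chiodo. Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots. \emph{Compos. Math.}, 144, 2008.

\bibitem[FL19]{FL} H.~Fan and Y.-P. Lee. Towards a quantum Lefschetz hyperplane theorem in all genera. \emph{Geom. Topol.}, 23, 2019.

\bibitem[FP00]{FP} C.~Faber and R.~Pandharipande. Hodge integrals and Gromov--Witten theory. \emph{Invent. Math.}, 139, 2000.

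\bibitem[Ful98]{Fulton} W.~Fulton. \emph{Intersection theory}. Springer, second edition, 1998.

\bibitem[GP99]{GP} T.~Graber and R.~Pandharipande. Localization of virtual classes. \emph{Invent. Math.}, 135, 1999.

\bibitem[GS13]{GS} M.~Gross and B.~Siebert. Logarithmic Gromov--Witten invariants. \emph{J. Amer. Math. Soc.}, 26, 2013.

\bibitem[Hol21]{Holmes} D.~Holmes. Extending the double ramification cycle by resolving the Abel--Jacobi map. \emph{J. Inst. Math. Jussieu}, 20, 2021.

\bibitem[JPT]{JPT} P.~Johnson, R.~Pandharipande, and H.-H. Tseng. Notes on local $\mathbf{P}^1$ orbifolds. \url{https://people.math.ethz.ch/~rahul/lPab.ps}.

\bibitem[Kol07]{Kollar} J.~Koll\'ar. \emph{Lectures on resolution of singularities}. Princeton University Press, 2007.

\bibitem[Li01]{Li} J.~Li. Stable morphisms to singular schemes and relative stable morphisms. \emph{J. Differential Geom.}, 57, 2001.

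\bibitem[Man12]{Manolache} C.~Manolache. Virtual pull-backs. \emph{J. Algebraic Geom.}, 21, 2012.

\bibitem[Ols07]{Olsson} M.~Olsson. (Log) twisted curves. \emph{Compos. Math.}, 143, 2007.

\bibitem[TY20]{TY} H.-H. Tseng and F.~You. A mirror theorem for multi-root stacks and applications. arXiv:2006.08991.

\bibitem[Vak00]{Vakil} R.~Vakil. Counting curves on rational surfaces. \emph{Manuscripta Math.}, 102, 2000.

\bibitem[vGGR19]{vGGR} M.~van Garrel, T.~Graber, and H.~Ruddat. Local Gromov--Witten invariants are log invariants. \emph{Adv. Math.}, 350, 2019.

\bibitem[WY24]{WY24} Y.~Wang and F.~You. Gromov--Witten theory beyond maximal contacts. arXiv:2403.17200.

\bibitem[WY26]{WY26} Y.~Wang and F.~You. Gromov--Witten theory of smooth pairs via projective bundles. arXiv:2611.40305.

\bibitem[Zon11]{Zong} Z.~Zong. Generalized Mari\~no--Vafa formula and local Gromov--Witten theory of orbi-curves. arXiv:1109.4992.

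\end{thebibliography}

\end{document}
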